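\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\title[A short proof of flat boundary blowups]{A short proof of the existence of flat
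boundary blowups for anisotropic minimizing hypercurrents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novack and Resende showed that a codimension-one current which almost minimizes a uniformly
elliptic anisotropic energy has a flat blowup at each point of a differentiable boundary of
multiplicity one. We give a short proof, valid for $C^2$ integrands. We view the current as
the jump set of a branch of the angle around the boundary and examine only the extreme values
of this branch. All barriers are quadratic polynomials. No regularity theory and no induction
on the number of sheets is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hardt and Simon \cite{HS} proved that an area-minimizing hypercurrent is regular near a
$C^{1,\alpha}$ boundary of multiplicity one. A central step is the flatness of blowups at
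boundary points, and it starts from the monotonicity formula, which makes these blowups cones.
Anisotropic energies have no such formula. They have a good interior theory \cite{SSA}, but
boundary regularity is known only under extra hypotheses, such as a supporting hyperplane
\cite{Hardt} or a density close to $1/2$ \cite{DS}.

Novack and Resende \cite{NR} recently showed that a flat blowup nevertheless exists at every
boundary point. Their proof draws on interior regularity, on the Dirichlet problem for the
nonparametric equation, and on the Hopf lemma for equations with Dini coefficients. It finds
the sheets of the blowup through a succession of further blowups. Here we prove their theorem
from the basic theory of currents and sets of finite perimeter alone, and without their Dini
condition on $D^2F$. The terminology is recalled in Section~\ref{sec:notation}.

\begin{theorem}[Flat boundary blowups]\label{thm:main}
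Let $m\ge1$, let $F$ be a uniformly elliptic integrand of class $C^2$, and let $T$ be an
$m$-current that is $(\bF,\omega)$-minimizing in $\bB_1\subset\R^{m+1}$. Suppose that
$\partial T$ has multiplicity one and that its support is a differentiable manifold $\Gamma$
through $0$, with tangent plane $L$ at $0$. Then there are $r_j\to0$, an integer $Q\ge1$, and
a half-hyperplane $\Pi^+$ bounded by $L$ such that
\begin{equation}\label{eq:main}
T_{0,r_j}\to Q\cur{\Pi^+}-(Q-1)\cur{-\Pi^+}
\end{equation}
in $\R^{m+1}\setminus L$. If $\Gamma$ is of class $C^1$, or more generally if
\begin{equation}\label{eq:thin}
\int_{\Gamma\cap\bB_r}\operatorname{dist}(x,L)\,d\cH^{m-1}=o(r^m)\qquad\text{as }r\to0,
\end{equation}
then $|T|(\bB_r)=O(r^m)$ and \eqref{eq:main} holds in all of $\R^{m+1}$.
\end{theorem}

\begin{remark}[On the meaning of ``differentiable'']
If the word is read as $C^1$, Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{NR}. If it is
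read pointwise, convergence across $L$ is false without some further condition. Indeed, let $T$
minimize area in $\R\times\mathbb{C}$ with boundary a closed curve that is given near $0$ by
$y=z^{5/4}e^{i/z}$ for $z>0$ and $y=0$ for $z\le0$. This curve is differentiable and has
finite length. On it $\operatorname{Im}(\bar y\,dy)=-z^{1/2}dz$ for $z>0$. Testing
$\partial T_{0,r}$ with a cutoff of this form gives a number of size $r^{-1/2}$, so no
sequence $T_{0,r_j}$ converges.

What is used in \cite[Remark 6.1]{NR} is that $|T|(\bB_r)=O(r^m)$ and
$\partial T_{0,r}\to\cur L$. Whenever these two properties hold, convergence off $L$ implies
convergence across $L$, because an $m$-cycle of locally finite mass supported in $L$ vanishes.
So Theorem~\ref{thm:main} covers that reading too.
\end{remark}

\subsection{Outline of the proof}
Write points as $(z,y)\in L\times\mathbb{C}$. Up to a small correction, $T$ is the jump set of
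a branch $v$ of $\arg y$. Each set $\{v>t\}$ almost minimizes the anisotropic perimeter away
from the half-hyperplane at angle $t$. Limits $w$ of rescalings of $v$ minimize exactly, and
the proof rests on two facts about them.

First, if $w\le t$ on the wall of a thin tube around $L$, then $w\le t+1/2$ in the middle of
the tube. The error improves to $h/2$ if $w\le t+h$ throughout the tube
(Lemma~\ref{lem:tube}). This one estimate bounds the winding around $L$ and also replaces the
Hopf lemma.

Second, if $\beta=\sup w$ is finite, then every blowdown of $w$ takes values in
$(\beta-\pi,\beta]$ on an entire halfspace (Proposition~\ref{prop:blowdown}). There is a
similar halfspace for $\alpha=\inf w$. Since a function has only one value at each point, the
two halfspaces must be complementary. This forces $\beta-\alpha\in2\pi\Z$ and determines the
blowdown completely, so the intermediate sheets never have to be examined. The same
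quantization prevents the oscillation of $v$ from growing as the scale decreases
(Theorem~\ref{thm:osc}), which gives the mass bound.

\subsection{Further discussion}
Applying a maximum principle at an extremal angle or slope goes back to \cite{Hardt,HS}; see
also \cite{DPM}. The barrier in Lemma~\ref{lem:tube} is a tilted quadratic version of the one
introduced in \cite[Theorem 5.5]{NR}, whose cross sections are also disks touching $L$. Du,
Mooney, Yang, and Zhu \cite{DMYZ} used a Hopf lemma to find the extremal half-hyperplane in the
blowdown of a graph, and Proposition~\ref{prop:blowdown} follows their idea.
Proposition~\ref{prop:half} is a version, in a slit domain, of Yang's rigidity result for
entire minimizers \cite[Proposition 1.6]{Yang}. The minimality of the complementary set and
the simultaneous limit used in its proof appear there. Strong maximum principles like
Lemma~\ref{lem:smp} are in \cite{SW} and \cite[Lemma 2.13]{DPM}. The correspondence between
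hypercurrents and liftings of circle-valued maps is well known; see \cite{BM,CL}, and
\cite{Brakke} for the related use of covering spaces. None of the results just listed is
assumed below.

\section{Notation and background}\label{sec:notation}

We refer to \cite{Simon} for currents and to \cite{Maggi} for sets of finite perimeter. The
ball of radius $r$ about $x$ is $\bB_r(x)$, and $\bB_r=\bB_r(0)$. We write $T_{0,r}$ for the
image of $T$ under $x\mapsto x/r$. Suprema and infima of measurable functions are essential,
and relations between measurable sets hold up to null sets. For a set $E$ of positive measure,
$\overline E$ is the set of points $x$ with $|E\cap\bB_r(x)|>0$ for all $r>0$; it is empty if
$E$ is null.

\subsection{Integrands and almost minimizers}
A \emph{uniformly elliptic integrand of class $C^2$} is a positively one-homogeneous function
$F\in C^2(\R^{m+1}\setminus\{0\})$ such that, for some positive constants,
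\[
\lambda\le F(\nu)\le\Lambda,\qquad a|\tau|^2\le D^2F(\nu)[\tau,\tau]\le A|\tau|^2
\qquad\text{whenever }|\nu|=1,\ \tau\perp\nu.
\]
Then $\nabla F(\nu')\cdot\nu\le F(\nu)$, with equality for $\nu'=\nu$, and
$F(\nu+\nu')<F(\nu)+F(\nu')$ if $\nu,\nu'$ are linearly independent. The integrand
$\check F(\nu)=F(-\nu)$ has the same constants. We fix
\begin{equation}\label{eq:constants}
c=\frac{a}{mA},\qquad
\epsilon=\min\Big\{\frac{\sqrt c}{6},\ \frac{\lambda}{2^{m+4}\Lambda}\Big\}.
\end{equation}

The energy of an integer rectifiable $m$-current is $\bF(T)=\int F(\star\vec T)\,d|T|$. Let
$\omega$ be nondecreasing with $\omega(r)\to0$ as $r\to0$. As in \cite{NR}, an integral current
$T$ is \emph{$(\bF,\omega)$-minimizing in $\bB_1$} if
\begin{equation}\label{eq:almost}
\bF(T)\le\bF(T+X)+\omega(r)\bM(X)
\end{equation}
for all integer rectifiable cycles $X$ with support in $\bB_1$ of diameter at most $r$.

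We identify $T$ with the vector measure $\star\vec T\,|T|$. The integer rectifiable $m$-cycles
in a ball are then the measures $-Df$ with $f\in BV_{\rm loc}$ integer valued
\cite[\S27]{Simon}. By the coarea formula, the energy of $-Df$ in an open set $W$ is
\begin{equation}\label{eq:coarea}
\sum_{k\in\Z}P_F(\{f\ge k\};W),\qquad\text{where }
P_F(E;W)=\int_{W\cap\partial^*E}F(\nu_E)\,d\cH^m .
\end{equation}
We also use Federer's theorem \cite[Theorem 16.2]{Maggi}: if $E$ has locally finite perimeter,
then $\cH^m$-almost every point at which $E$ has neither density $0$ nor density $1$ lies in
$\partial^*E$, where the density is $1/2$.

\subsection{Coordinates}
We write $x=(z,y)\in\R^{m-1}\times\mathbb{C}$, with $y=x_m+ix_{m+1}$ and $L=\{y=0\}$. For
$t\in\R$ and $r>0$, set
\begin{gather*}
M_t=\{y\in(0,\infty)e^{it}\},\qquad U_t=\R^{m+1}\setminus(M_t\cup L),\qquad
H_t=\bigcup_{t-\pi<s<t}M_s,\\
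\bC_r=\{|z|<r,\ |y|<\epsilon r\},\qquad \bK_r=\{|z|<r,\ \epsilon r/2<|y|<\epsilon r\}.
\end{gather*}
Thus $H_t$ is a halfspace, $\bC_r$ is a thin tube, and $\bK_r$ is its wall. We orient $M_t$ by
the normal $(0,ie^{it})$ and $L$ by $\cur L=\partial\cur{M_t}$. Let $\theta_t$ be the branch of
$\arg y$ on $U_t$ with values in $(t,t+2\pi)$, so that
\begin{equation}\label{eq:theta}
D\theta_t=\nabla\arg y\,dx-2\pi\cur{M_t}.
\end{equation}

The hypothesis on $\partial T$ means that $|\partial T|$ is the restriction of $\cH^{m-1}$ to
$\Gamma$, and that near $0$ the set $\Gamma$ is the graph of a differentiable map over $L$. We
use only two consequences: $|y|=o(|z|)$ on $\Gamma$, and the projection of $\partial T$ to $L$
equals $\pm\cur L$ near $0$ (by the constancy theorem and the area formula). Replacing $y$ by
$\bar y$ if necessary, we take the sign to be positive.

\section{Preliminary results}

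\subsection{Density estimates and compactness}
A set $E$ of locally finite perimeter in an open set $U$ is an \emph{$\eta$-minimizer in $U$}
if $P_F(E;W)\le(1+\eta)P_F(E';W)$ whenever $W\Subset U$ is open and $E\triangle E'\Subset W$.
It is a \emph{minimizer} if $\eta=0$. The complement of $E$ has the same property for
$\check F$. The next lemma is standard.

\begin{lemma}[Density and compactness]\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[(i)] If $E$ is a $1$-minimizer in $U$, $x\in\overline E$, and $\bB_r(x)\subset U$, then
$|E\cap\bB_r(x)|\ge c_0r^{m+1}$, where $c_0=c_0(m,\lambda,\Lambda)>0$.
\item[(ii)] Suppose that on each open $W\Subset U$ the sets $E_j$ are $\eta_j$-minimizers for
large $j$, with $\eta_j\to0$. Then a subsequence converges in $L^1_{\rm loc}(U)$ to a minimizer
$E$ in $U$. Along it, if $x_j\in\overline{E_j}$ and $x_j\to x\in U$, then $x\in\overline E$.
\end{enumerate}
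\end{lemma}

\begin{proof}
Let $f(s)=|E\cap\bB_s(x)|$. Comparison with $E\setminus\bB_s(x)$ gives
$P(E;\bB_s(x))\le2\Lambda\lambda^{-1}f'(s)$ for almost every $s<r$. The isoperimetric
inequality yields $f^{m/(m+1)}\le Cf'$, and (i) follows by integration.

The same comparison bounds the perimeters of the $E_j$ locally, so a subsequence converges to
some $E$. Let $E\triangle E'\Subset W\Subset U$. By the coarea formula, there is a smooth open
$V$ with $E\triangle E'\Subset V\Subset W$ such that the perimeter measures of $E_j$ and $E$ do
not charge $\partial V$ and, along a subsequence, the traces of $E_j$ on $\partial V$ converge
in $L^1$ to that of $E$. Comparing $E_j$ with $(E'\cap V)\cup(E_j\setminus V)$ and using lower
semicontinuity gives $P_F(E;V)\le P_F(E';V)$. The last assertion follows from (i).
\end{proof}

\subsection{The polar angle function}
Let $T$ be as in Theorem~\ref{thm:main}. Let $S$ be the $m$-current swept out near $0$ by
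$\partial T$ under the homotopy $(z,sy)$, $0\le s\le1$. Then $\partial S=\partial T-\cur L$
near $0$, and $|y|=o(|z|)$ on $\spt S$. For small $r$ we have
$|S|(\bB_r)\le\int_{\Gamma\cap\bB_{2r}}|y|\,d\cH^{m-1}$, so \eqref{eq:thin} implies
$|S|(\bB_r)=o(r^m)$.

Since $T-S-\cur{M_0}$ is a cycle in a small ball $B$ about $0$, there is an integer valued
$u\in BV(B)$ with
\begin{equation}\label{eq:u}
T=\cur{M_0}+S-Du\qquad\text{in }B.
\end{equation}
We shrink $B$ so that $\omega(\operatorname{diam}B)\le\lambda/3$. Our polar angle function is
\[
v=\theta_0+2\pi u .
\]

\begin{lemma}[Superlevel sets]\label{lem:level}
If $\bB_r\subset B$ and $t\in\R$, then $\{v>t\}$ is an $\eta(r)$-minimizer in
$(\bB_r\cap U_t)\setminus\spt S$, where $\eta(r)=2\omega(2r)/(\lambda-\omega(2r))\le1$.
\end{lemma}

\begin{proof}
The function $f=(v-\theta_t)/2\pi$ is integer valued, and $E:=\{v>t\}=\{f\ge0\}$. By
\eqref{eq:theta} and \eqref{eq:u}, $T=-Df$ in the open set in question. Given a competitor $E'$
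in $W$, use $X=D(1_E-1_{E'})$ in \eqref{eq:almost}. This replaces one term of
\eqref{eq:coarea}, so by the subadditivity of $F$,
\[
P_F(E;W)\le P_F(E';W)+\lambda^{-1}\omega(2r)\big(P_F(E;W)+P_F(E';W)\big).\qedhere
\]
\end{proof}

\begin{definition}[Minimizing branches]
A \emph{minimizing branch} is a measurable function $w:\R^{m+1}\to[-\infty,\infty]$ such that
$e^{iw}=y/|y|$ where $w$ is finite, and $\{w>t\}$ is a minimizer in $U_t$ for every $t\in\R$.
\end{definition}

Dilations preserve this class. The functions $w(z,e^{is}y)-s$ and $-w(z,\bar y)$ are minimizing
branches for other integrands with the same constants. We may therefore rotate freely, and
every statement about suprema has a counterpart for infima.

\begin{lemma}[Compactness of branches]\label{lem:compact}
Let $w_j$ be minimizing branches, or let $w_j=v(r_j\,\cdot)-2\pi n_j$ with $r_j\to0$ and
$n_j\in\Z$. Then a subsequence converges almost everywhere to a minimizing branch $w$. Along
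it, for open sets $K\Subset W\subset\R^{m+1}\setminus L$,
\begin{equation}\label{eq:sup}
\limsup_j\,\sup_Kw_j\le\sup_Ww,\qquad \liminf_j\,\inf_Kw_j\ge\inf_Ww.
\end{equation}
Moreover, $v$ is locally bounded in $B\setminus(L\cup\spt S)$.
\end{lemma}

\begin{proof}
For each $t$, Lemma~\ref{lem:standard}(ii) applies to the sets $\{w_j>t\}$ in $U_t$. In the
second case this follows from Lemma~\ref{lem:level}, since the rescaled supports of $S$
collapse onto $L$. We may thus assume that the indicator functions of $\{w_j>2\pi k\}$ converge
almost everywhere for each $k\in\Z$. The finite values of $w_j(x)$ lie in the discrete set
$\theta_0(x)+2\pi\Z$. Hence $w_j$ converges almost everywhere to some $w$, and eventually
equals $w$ at points where $w$ is finite. So $\{w_j>t\}\to\{w>t\}$ for every $t$, and $w$ is a
minimizing branch.

If $t>\sup_Ww$, then by Lemma~\ref{lem:standard}(i) the set $\{w_j>t\}$ eventually misses any
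given compact subset of $W\cap U_t$. For two nearby values of $t$, the sets $U_t$ cover
$\R^{m+1}\setminus L$. This proves the first inequality in \eqref{eq:sup}. The same argument,
applied to $v-2\pi j\to-\infty$, bounds $v$ locally from above. Passing to complements gives
the lower bounds.
\end{proof}

\section{Quadratic barriers and a halfspace property}

\subsection{Maximum principles}

\begin{lemma}[Quadratic barriers]\label{lem:max}
Let $E$ be a minimizer in $U$. In any orthonormal coordinates, let
$\phi=|y|^2-c|z|^2+\ell$ with $\ell$ affine. Then $\phi|_{\overline E}$ has no local maximum at
a point of $U$ where $\nabla\phi\ne0$.
\end{lemma}

\begin{proof}
Let $q$ be such a point, and set $\nu=\nabla\phi/|\nabla\phi|$ and $\xi=\nabla F(\nu)$. The
$y$-plane contains a unit vector orthogonal to $\nu$, and $0\le D^2F(\nu)\le A$. Hence
\[
|\nabla\phi|\dive\xi=\operatorname{tr}\big(D^2F(\nu)D^2\phi\big)\ge2\big(a-c(m-1)A\big)>0 .
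\]
After subtracting $|x-q|^4$ from $\phi$, the maximum is strict and $\dive\xi>0$ still holds in
a small ball $W$ about $q$. For $s$ slightly below $\phi(q)$, the set
$V=E\cap W\cap\{\phi>s\}$ has positive measure and is compactly contained in $W$. For almost
every such $s$, the divergence theorem gives
\[
0<\int_V\dive\xi
=\int_{W\cap\partial^*E\cap\{\phi>s\}}\xi\cdot\nu_E-\int_{W\cap E\cap\{\phi=s\}}F(\nu)
\le P_F(E;W)-P_F(E\setminus V;W),
\]
contrary to minimality.
\end{proof}

\begin{lemma}[Strong maximum principle]\label{lem:smp}
Let $E$ be a minimizer in $U$ contained in a halfspace $H$, and let $M$ be a connected,
relatively open subset of $U\cap\partial H$. If $\overline E$ meets $M$, then
$M\subset\overline E$, and $E$ has density $1/2$ at $\cH^m$-almost every point of $M$.
\end{lemma}

\begin{proof}
If $M\not\subset\overline E$, some open $m$-disk in $M\setminus\overline E$ has a point of
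$M\cap\overline E$ on its boundary. Choose coordinates in which this point is $0$,
$H=\{x_{m+1}<0\}$, and the disk is $\partial H\cap\{|x|^2<2sx_m\}$. Take $\delta>0$ with
$\bB_\delta\Subset U$ and $(1+c)\delta<cs$. On
$\overline E\cap\partial H\cap\partial\bB_\delta$ we have $x_m\le\delta^2/2s$ and
$0<(1+c)x_m+cs<2cs$, so
\[
\psi:=|y|^2-c|z|^2+csx_m=x_m\big((1+c)x_m+cs\big)-c\delta^2<0 .
\]
For large $N$, the function $\phi=\psi+Nx_{m+1}$ is therefore negative on the compact set
$\overline E\cap\partial\bB_\delta$, and $\partial_{m+1}\phi>0$ in $\bB_\delta$. Since
$\phi(0)=0$, this contradicts Lemma~\ref{lem:max}. Thus $M\subset\overline E$.

At each point of $M$, the set $E$ has positive lower density by Lemma~\ref{lem:standard}(i),
and upper density at most $1/2$. Federer's theorem concludes the proof.
\end{proof}

\begin{lemma}[Thin tube estimate]\label{lem:tube}
Let $w$ be a minimizing branch, $t\in\R$, and $h\in(0,\infty]$. If $w\le t$ on $\bK_r$ and
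$w\le t+h$ on $\bC_r$, then $w\le t+\frac12\min\{h,1\}$ on $\bC_{r/2}$. In particular,
\begin{equation}\label{eq:tube}
\sup_{\bC_{r/2}}w\le\sup_{\bK_r}w+\tfrac12,\qquad
\inf_{\bC_{r/2}}w\ge\inf_{\bK_r}w-\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
Take $r=1$ and set $\sigma=\frac12\min\{h,1\}$. Almost every point $p$ lies in
$\overline{\{w>s\}}$ for all $s<w(p)$. If the claim fails, there is such a point
$p=(z_0,y_0)\in\bC_{1/2}\setminus L$ with $w(p)>t+\sigma$, where $w(p)$ is either $+\infty$ or
an argument of $y_0$. Increasing $t$ preserves the hypotheses, so we may assume that $t+\sigma$
is an argument of $y_0$ and $t+\sigma\le w(p)$. After a rotation, $t=-\sigma$ and $y_0>0$.

The set $E=\{w>-\sigma\}$ is a minimizer in $U_{-\sigma}$, and $p\in\overline E$. On
$\overline E\cap\bC_1$ we have
\[
|y|\le\epsilon/2\qquad\text{and}\qquad x_{m+1}\le2\sigma|y| .
\]
The first bound holds because $E$ misses $\bK_1$. The second is trivial if $h\ge1$, and follows
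from $|w|\le\sigma$ on $E\cap\bC_1$ if $h<1$. Now maximize
\[
\phi=|y|^2+\frac{\epsilon}{\sin\sigma}\,x_{m+1}-c|z-z_0|^2
\]
over the compact set $\overline E\cap\bC_1\cap\{|z-z_0|\le1/4\}$. The maximum is positive,
since $\phi(p)=y_0^2$. On $M_{-\sigma}\cup L$ we have $\phi\le|y|^2-\epsilon|y|\le0$. Where
$|z-z_0|=1/4$, we have $\phi\le2\epsilon^2-c/16<0$, by \eqref{eq:constants} and
$\sigma/\sin\sigma\le3/2$. So $\phi|_{\overline E}$ has a local maximum at a point of
$U_{-\sigma}$. There $\partial_{m+1}\phi\ge-\epsilon+\epsilon/\sin\sigma>0$, contrary to
Lemma~\ref{lem:max}.
\end{proof}

\subsection{Halfspaces and blowdowns}

\begin{proposition}[Halfspace property]\label{prop:half}
If $E\subset H_0$ is a minimizer in $U_\pi$ and $\overline E$ meets $M_0$, then $E=H_0$.
\end{proposition}

\begin{proof}
Let $G=H_0\setminus E$. Note that $U_\pi\cap\partial H_0=M_0$. By Lemma~\ref{lem:smp},
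$M_0\subset\overline E$, and $E$ has density $1/2$ and $G$ has density $0$ almost everywhere on
$M_0$. So for $W\Subset U_\pi$ and any competitor $G'$ for $G$ in $W$,
\[
P_F(H_0;W)+P_{\check F}(G;W)=P_F(E;W)\le P_F(H_0\setminus G';W)
\le P_F(H_0;W)+P_{\check F}(G';W).
\]
Thus $G$ is a minimizer for $\check F$ in $U_\pi$.

Suppose that $|G|>0$, and let $\gamma=\sup_G\arg y\in(-\pi,0]$. Choose
$(z_j,y_j)\in\overline G\cap H_0$ with $\arg y_j\to\gamma$. Apply the maps
$(z,y)\mapsto(z-z_j,y)/|y_j|$ to both $E$ and $G$, and pass to the limit with
Lemma~\ref{lem:standard}. The limits, still called $E$ and $G$, are minimizers in $U_\pi$ for
$F$ and $\check F$. They partition $H_0$ and satisfy
\[
M_0\subset\overline E,\qquad G\subset H_\gamma,\qquad (0,e^{i\gamma})\in\overline G .
\]
By Lemma~\ref{lem:smp}, $E$ has density $1/2$ almost everywhere on $M_0$, and $G$ has density
$1/2$ almost everywhere on $M_\gamma$. As they are disjoint subsets of $H_0$, we must have
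$\gamma<0$.

Hence $E$ contains the wedge $\{\gamma<\arg y<0\}$, and both faces of the wedge lie in
$\partial^*E$ up to $\cH^m$-null sets. Their outer normals $\nu=(0,i)$ and
$\nu'=(0,-ie^{i\gamma})$ are linearly independent. Let $\Delta$ be the triangle with vertices
$0,1,e^{i\gamma}$, and remove from $E$ the prism
$\{|z|<\rho\}\times(\Delta\setminus\rho^{-1}\Delta)\Subset U_\pi$. Per unit volume of
$\{|z|<\rho\}$, this saves $F(\nu)+F(\nu')+O(1/\rho)$ on the two faces. It costs $F(\nu+\nu')$
on the side opposite $L$, and $O(1/\rho)$ on the remaining sides. For large $\rho$ the energy
decreases, a contradiction.
\end{proof}

A \emph{blowdown} of $w$ is an almost everywhere limit of $w(R_j\,\cdot)$ with $R_j\to\infty$.
By Lemma~\ref{lem:compact}, every minimizing branch has blowdowns, and they are minimizing
branches.

\begin{proposition}[Blowdowns]\label{prop:blowdown}
Let $w_\infty$ be a blowdown of a minimizing branch $w$. If $\beta=\sup w$ is finite, then
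$\beta-\pi<w_\infty\le\beta$ on $H_\beta$. If $\alpha=\inf w$ is finite, then
$\alpha\le w_\infty<\alpha+\pi$ on $H_{\alpha+\pi}$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first claim with $\beta=0$. Since $w_\infty\le0$, the set
$E=\{w_\infty>-\pi\}$ lies in $H_0$, and it is a minimizer in $U_\pi$. By
Proposition~\ref{prop:half}, we need only show that $\overline E$ meets $M_0$.

If it does not, then $w_\infty$ has negative supremum on every open set compactly contained in
$\R^{m+1}\setminus L$. By \eqref{eq:sup}, there is $h\in(0,1)$ such that $w\le-h$ on
$\bK_{R_j}$ for infinitely many $j$. Lemma~\ref{lem:tube} with $t=-h$ gives $w\le-h/2$ on the
corresponding tubes $\bC_{R_j/2}$. These exhaust $\R^{m+1}$, which contradicts $\sup w=0$.
\end{proof}

The halfspaces $H_\beta$ and $H_{\alpha+\pi}$ are disjoint if and only if
$\beta-\alpha\in2\pi\Z$. We use this observation in each of the next two sections.

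\section{Boundedness of the polar angle function}

Fix $r_0>0$ such that $\bC_{r_0}\Subset B$ and the closure of $\bK_r$ misses $\spt S$ for all
$r\le r_0$. Set
\[
\osc(r)=\sup_{\bK_r}v-\inf_{\bK_r}v .
\]
By Lemma~\ref{lem:compact}, $\osc$ is bounded on $[r,r_0]$ for each $r>0$.

\begin{theorem}[Bounded oscillation]\label{thm:osc}
The function $\osc$ is bounded on $(0,r_0]$.
\end{theorem}

\begin{proof}
Suppose not. For each $k\in\mathbb N$, choose $r_k$ in the set
$\{r\le r_0:\osc(r)>2\pi k+\pi\}$ and larger than half its supremum. Then $r_k\to0$ and
\[
\osc(r_k)>2\pi k+\pi\ge\osc(r)\qquad\text{for }2r_k\le r\le r_0 .
\]
We normalize $v$ in two ways, to follow its top and bottom values:
\[
w_k^+=v(r_k\,\cdot)-2\pi n_k,\qquad w_k^-=w_k^++2\pi k,
\]
where $n_k\in\Z$ is chosen so that $b_k:=\sup_{\bK_1}w_k^+\in[0,2\pi)$. Then
\[
\inf_{\bK_1}w_k^-<b_k-\pi,\qquad
\sup_{\bK_R}w_k^+\le\inf_{\bK_R}w_k^-+\pi\quad\text{for }2\le R\le r_0/r_k .
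\]
Along a subsequence, $b_k\to b$ and $w_k^\pm$ converge to minimizing branches $w^\pm$. Let
$\beta=\sup w^+$ and $\alpha=\inf w^-$. By \eqref{eq:sup}, $\beta\ge b$ and $\alpha\le b-\pi$.
The inequality on $\bK_R$ passes to the almost everywhere limit, so \eqref{eq:tube} gives
\[
\sup_{\bC_{R/2}}w^+\le\inf_{\bC_{R/2}}w^-+\pi+1\qquad\text{for all }R\ge2 .
\]
Letting $R\to\infty$, we see that $\alpha$ and $\beta$ are finite and
$\pi\le\beta-\alpha\le\pi+1$. Therefore $H_\beta$ and $H_{\alpha+\pi}$ overlap.

Blow down $w^+$ and $w^-$ along a common sequence. By Proposition~\ref{prop:blowdown}, both
blowdowns are finite on the overlap. But $w_k^--w_k^+\to\infty$, so at almost every point
$w^+=-\infty$ or $w^-=+\infty$. The blowdowns inherit this alternative, a contradiction.
\end{proof}

\section{Existence of a flat blowup}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:osc}, there is an integer $N$ with $\osc\le N$ on $(0,r_0]$.

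\medskip
\noindent\emph{Step one: a flat limit.} Let $w$ be a limit of rescalings
$v(r_j\,\cdot)-2\pi n_j$, with $r_j\to0$, normalized so that their suprema on $\bK_1$ lie in
$[0,2\pi)$. Then $w$ is finite on $\bK_1$, and $\sup_{\bK_R}w\le\inf_{\bK_R}w+N$ for every $R$.
By \eqref{eq:tube}, $\beta=\sup w$ and $\alpha=\inf w$ are finite. Also
$\beta-\alpha\ge2\pi$, because $e^{iw}=y/|y|$.

Let $w_\infty$ be a blowdown of $w$. By Proposition~\ref{prop:blowdown}, it takes values in
$(\beta-\pi,\beta]$ on $H_\beta$ and in $[\alpha,\alpha+\pi)$ on $H_{\alpha+\pi}$. These
intervals are disjoint, so the halfspaces are disjoint. Hence $\beta-\alpha=2\pi Q$ for an
integer $Q\ge1$, and $w_\infty$ is a continuous branch of $\arg y$ on each of two complementary
halfspaces. In the direction of increasing angle, it jumps by $-2\pi Q$ across $M_\beta$ and by
$2\pi(Q-1)$ across $M_{\beta+\pi}$. Writing $w_\infty=\theta_0+2\pi u_\infty$ and using
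\eqref{eq:theta}, we find
\[
\cur{M_0}-Du_\infty=\frac{\nabla\arg y\,dx-Dw_\infty}{2\pi}
=Q\cur{M_\beta}-(Q-1)\cur{M_{\beta+\pi}} .
\]

By a diagonal argument for local convergence in measure, there are new sequences $r_j\to0$ and
$n_j\in\Z$ such that $u_j:=u(r_j\,\cdot)-n_j\to u_\infty$ almost everywhere. By \eqref{eq:u},
\begin{equation}\label{eq:rescaled}
T_{0,r_j}=\cur{M_0}+S_{0,r_j}-Du_j .
\end{equation}
On each compact subset of $\R^{m+1}\setminus L$ and for large $j$, the current $S_{0,r_j}$
vanishes and the $u_j$ are uniformly bounded, by \eqref{eq:sup}. This proves \eqref{eq:main} in
$\R^{m+1}\setminus L$, with $\Pi^+=M_\beta$.

\medskip
\noindent\emph{Step two: the mass bound and convergence across $L$.} Assume \eqref{eq:thin},
and set $\mu(r)=|Du|(\bC_r)$. Below, $C$ denotes constants independent of $r$. Given
$r\le r_0$, choose $n\in\Z$ with $|u-n|\le N$ on $\bK_r$. The function $g=(|u-n|-N)_+$ vanishes
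on $\bK_r$, so integration by parts against the vector field $(0,y)$ gives
$\int_{\bC_r}g\le\epsilon r\mu(r)$.

For $r/2<s<r$, the lateral boundary of $\bC_s$ lies in $\bK_r$, so only the ends $\{|z|=s\}$
contribute to $\int_{\partial\bC_s}g$. Averaging in $s$, we find such an $s$ with
$|Du|(\partial\bC_s)=0$ and
\[
I:=\int_{\partial\bC_s}|u-n|\,d\cH^m\le2\epsilon\mu(r)+Cr^m .
\]
Use $X=D\big((u-n)1_{\bC_s}\big)$ in \eqref{eq:almost}; this replaces $u$ by $n$ in $\bC_s$.
Since $\cur{M_0}+S$ has mass at most $Cr^m$ in $\bC_r$, we obtain
\[
\lambda\mu(s)\le\Lambda I+\tfrac\lambda3\big(\mu(s)+I\big)+Cr^m .
\]
By the choice of $\epsilon$ in \eqref{eq:constants}, it follows that
\[
\mu(r/2)\le\mu(s)\le3\Lambda\lambda^{-1}I+Cr^m\le2^{-m-1}\mu(r)+Cr^m .
\]
Iteration gives $\mu(r)\le Cr^m$, and hence $|T|(\bB_r)=O(r^m)$.

The measures $Du_j$ are now locally uniformly bounded in $\R^{m+1}$. Since $u_j\to u_\infty$
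almost everywhere, the compactness theorem in $BV$ gives $u_j\to u_\infty$ in
$L^1_{\rm loc}(\R^{m+1})$. The mass of $S_{0,r_j}$ tends to zero locally, so
\eqref{eq:rescaled} yields \eqref{eq:main} in $\R^{m+1}$.
\end{proof}

\end{document}
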